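\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\cc{{\mathbb C}}
\def\ls{\lesssim}
\def\ve{\varepsilon}
\def\ch{{\mathcal H}}
\def\fa{{\mathfrak a}}
\def\one{{\mathbf 1}}
\def\div{\mathop{\mathrm{div}}}
\def\dist{\mathop{\mathrm{dist}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Exact Range of Weighted $L^p$ Estimates of Kato Square Roots
Associated to Degenerate Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.4cm}

\begin{center}
\begin{minipage}{13.8cm}
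{\small{\bf Abstract}\quad
Let $n\ge2$, $w\in A_2(\rn)$ and $L_w:=-w^{-1}\div(A\nabla)$. For each such weight, we determine all $p\in(1,\infty)$ for which
$\|L_w^{1/2}f\|_{L^p(w)}\sim\|\nabla f\|_{L^p(w)}$ holds on $C_c^\infty(\rn)$ for every degenerate elliptic matrix $A$. These are the exponents $p\in[\frac{2D_w}{D_w+2},2]$, where $D_w$ is the doubling dimension of $w$, at which the weighted Sobolev and Haj\l asz seminorms are equivalent. They need not form an interval. They include all of $[p,2]$ if and only if $p\ge\frac{2D_w}{D_w+2}$ and $w$ supports the $p$-Poincar\'e inequality. The main step is to construct, for an arbitrary $A_2$ weight, complex coefficients admitting solutions whose energy decays at an arbitrarily slow power rate.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

For a uniformly elliptic operator $L=-\div(A\nabla)$ with complex bounded coefficients, Auscher et al.\ \cite{AHLMT} proved Kato's conjecture $\|L^{1/2}f\|_{L^2}\sim\|\nabla f\|_{L^2}$. The equivalence persists in $L^p$ for $p>1$ with $\frac{2n}{n+2}\le p\le2$; see \cite{HM,Au}. By the examples of Meyers \cite{Me} and Frehse \cite{Fr}, the Riesz transform $\nabla L^{-1/2}$ can be unbounded on $L^p$ for every other $p$; see \cite{Au,HMM}.

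This article concerns the degenerate case. Throughout, $n\ge2$, $w\in A_2(\rn)$, $dw:=w\,dx$, and $\|\cdot\|_p$ is the norm of $L^p:=L^p(w,\rn)$. A complex measurable matrix $A=wa$ is \emph{degenerate elliptic} if, for some $0<\lambda\le\Lambda<\infty$,
$$\Re\langle a(x)\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\Lambda|\xi|\qquad(\xi\in\cc^n,\ \text{a.e. }x\in\rn).$$
Let $\ch^1$ be the closure of $C_c^\infty(\rn)$ under $\|f\|_2+\|\nabla f\|_2$. Then $L_w:=-w^{-1}\div(A\nabla)$ is the operator in $L^2$ given by the form
$\fa(f,g):=\int a\nabla f\cdot\overline{\nabla g}\,dw$ on $\ch^1$. We study the estimate
\begin{equation}\tag{$\mathrm K_p$}
C^{-1}\|\nabla f\|_p\le\|L_w^{1/2}f\|_p\le C\|\nabla f\|_p,\qquad f\in C_c^\infty(\rn).
\end{equation}

Cruz-Uribe and Rios \cite{CR15} proved $(\mathrm K_2)$. Yang and Zhang \cite[Theorem 1.1]{YZ} proved $(\mathrm K_p)$ when $p\in(\frac{2n}{n+1},2]$ and $w\in A_p(\rn)$. The widest range known to us is due to Cruz-Uribe, Martell and Rios \cite{CMR}. With $r_w:=\inf\{q:\ w\in A_q(\rn)\}$, their results give $(\mathrm K_p)$ for $\max\{r_w,p_-(L_w)\}<p<q_+(L_w)$, where the exponents $p_-(L_w)\le\frac{2nr_w}{nr_w+2}$ and $q_+(L_w)>2$ depend on the operator. These conditions are only sufficient, and all of them require $w\in A_p(\rn)$.

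We give a necessary and sufficient condition. Let
$$\mathcal I(w):=\{p\in(1,\infty):\ (\mathrm K_p)\text{ holds for every degenerate elliptic }A\},$$
where the constant in $(\mathrm K_p)$ may depend on $A$ in any way. The \emph{doubling dimension} $D_w$ is the infimum of all $d$ such that
$$w(B(x,R))\le C_d(R/r)^d\,w(B(x,r)),\qquad x\in\rn,\ 0<r<R<\infty.$$
Thus $n\le D_w\le nr_w<2n$. Write $f_E:=\av fE:=\frac1{w(E)}\int_Ef\,dw$. For $\sigma\in[1,2]$, Calder\'on's sharp maximal functions are
$$N_\sigma f(x):=\sup_{B\ni x}\frac1{r_B}\av{|f-f_B|^\sigma}B^{1/\sigma},\qquad N:=N_1,$$
where $r_B$ is the radius of the ball $B$. For $p>1$, $\|Nf\|_p$ is equivalent to the Haj\l asz--Sobolev seminorm of $f$ (see \cite{HKi}), and it always dominates $\|\nabla f\|_p$. The opposite inequality,
\begin{equation}\tag{$\mathrm H_p$}
\|Nf\|_p\le C\|\nabla f\|_p,\qquad f\in C_c^\infty(\rn),
\end{equation}
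is a condition on the weight alone. Our main result is as follows.

\begin{thm}\label{t1}
Let $w\in A_2(\rn)$ and $p\in(1,\infty)$. Then $p\in\mathcal I(w)$ if and only if
$$\frac{2D_w}{D_w+2}\le p\le2\qquad\text{and}\qquad w\text{ satisfies }(\mathrm H_p).$$
In this case $(\mathrm K_p)$ holds for all $f\in\ch^1$, the norms being allowed to be infinite.
\end{thm}

The part of $\mathcal I(w)$ connected to $2$ has a more familiar description. We say that $w$ supports the \emph{$q$-Poincar\'e inequality} if there exist $C,\kappa\ge1$ such that, for all balls $B$ and all Lipschitz functions $f$,
\begin{equation}\tag{$\mathrm P_q$}
\av{|f-f_B|}B\le Cr_B\av{|\nabla f|^q}{\kappa B}^{1/q}.
\end{equation}

\begin{thm}\label{t2}
Let $w\in A_2(\rn)$ and $p\in(1,2]$. Then $[p,2]\subset\mathcal I(w)$ if and only if $p\ge\frac{2D_w}{D_w+2}$ and $w$ supports $(\mathrm P_p)$.
\end{thm}

Under the hypothesis of Yang and Zhang, the answer takes the following form.

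\begin{cor}\label{c1}
Let $p\in(1,2)$. If $w\in A_p(\rn)$, then $p\in\mathcal I(w)$ if and only if $D_w\le\frac{2p}{2-p}$. This is the case for all $w\in A_p(\rn)$ if and only if $p\ge2-\frac2n$.
\end{cor}

The sufficiency of $p\ge2-\frac2n$ also follows from \cite{CMR}. The next example shows that the $A_p$ condition is far from necessary.

\begin{exa}\label{e1}
Let $Z$ be a linear subspace of codimension $k\in\{1,\dots,n\}$, let $\alpha\in(0,k)$ and $w:=\dist(\cdot,Z)^\alpha$. Then
$$\mathcal I(w)=\Big[\frac{2(n+\alpha)}{n+\alpha+2},\,2\Big]\setminus\{k+\alpha\}.$$
The earlier results require $p>r_w=1+\alpha/k$, which tends to $2$ as $\alpha\to k$. If $k=1$ and $\alpha$ is close to $1$, then $\mathcal I(w)$ is not an interval. Hence $(\mathrm H_p)$ cannot be replaced in Theorem \ref{t1} by a condition that is monotone in $p$. An isolated exceptional exponent of this kind was found by He \cite{He} for self-adjoint Grushin operators.
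\end{exa}

These results are deduced in Section \ref{s7} from four propositions. Let $\dot\ch^1$ be the completion of $C_c^\infty(\rn)$ under $\|\nabla f\|_2$, realized in $\ch^1_{\rm loc}$ modulo constants. By $(\mathrm K_2)$, $L_w^{1/2}$ extends to an isomorphism from $\dot\ch^1$ onto $L^2$. Write $\|\cdot\|_{p,E}$ for the norm of $L^p(w,E)$. For $s\in[1,2]$, consider the condition
\begin{equation}\tag{$\mathrm G_s$}
\|e^{-r_B^2L_w}h\|_{2,B}\le C\,w(B)^{\frac12-\frac1s}\|h\|_s\quad\text{for all balls $B$ and all }h\in L^2\cap L^s.
\end{equation}

\begin{prop}\label{p1}
Let $p\in(1,2)$ and $s\in[1,2]$.

{\rm(i)} If $(\mathrm G_s)$ holds and $\frac1p<\frac1s+\frac1{2n}$, then $\|L_w^{1/2}f\|_p\ls\|Nf\|_p$ on $\dot\ch^1$.

{\rm(ii)} If $(\mathrm G_s)$ holds and $s<p$, then $\|Nf\|_p\ls\|L_w^{1/2}f\|_p$ on $\dot\ch^1$.

{\rm(iii)} If $\|Nf\|_p\ls\|L_w^{1/2}f\|_p$ on $\dot\ch^1$, then $(\mathrm G_p)$ holds.

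{\rm(iv)} If $p\ge\frac{2D_w}{D_w+2}$, then $(\mathrm G_s)$ holds for some $s<p$.

\noindent In {\rm(i)--(iii)}, the constants depend on $A$ only through $\lambda$, $\Lambda$ and the constant in the hypothesis.
\end{prop}

Proposition \ref{p1} is an adaptation of known methods, namely those of Blunck--Kunstmann \cite{BK}, Hofmann--Martell \cite{HM}, Auscher \cite{Au} and Auscher--Coulhon \cite{AC}. Working with $Nf$, as Badr and Dafni \cite{BD} do for Hardy--Sobolev spaces, removes the need for $(\mathrm P_p)$. The main new ingredient is the next result.

\begin{prop}\label{p2}
For each $\ve>0$ there exist a compact set $\mathcal K\subset\{z\in\cc:\ \Re z>0\}$ and a constant $C\ge1$ with the following property. Let $x_0\in\rn$, $0<r<R<\infty$, and let $a_0:\rn\to\mathcal K$ be measurable. Then there exist a measurable $a:\rn\to\mathcal K$, equal to $a_0$ outside $\{r/C\le|x-x_0|\le CR\}$, and a weak solution $h$ of $\div(wa\nabla h)=0$ in $B(x_0,R)$ such that
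$$0<\|\nabla h\|_{2,B(x_0,R)}\le C(R/r)^\ve\|\nabla h\|_{2,B(x_0,r)}.$$
\end{prop}

For $w\equiv1$ and matrix coefficients, Frehse's solutions \cite{Fr} have such a slow energy decay. They come from separation of variables, which is not available for a general weight. We use instead a scalar coefficient that imitates a ladder of inductors and capacitors with small losses. That such a ladder transmits waves is classical in circuit theory, and network approximations of high-contrast media are also well known; see, for example, \cite{BP}. Here the approximation has to be uniform over all $A_2$ weights with a given constant and over arbitrarily many scales, and its errors are cancelled exactly by a fixed point argument.

\begin{prop}\label{p3}
{\rm(i)} If $p>2$, then $(\mathrm K_p)$ fails for some real symmetric $A$.

{\rm(ii)} If $p\in(1,2)$ and $(\mathrm K_p)$ holds whenever $a$ is scalar, then $(\mathrm H_p)$ holds and $p\ge\frac{2D_w}{D_w+2}$.
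\end{prop}

Since $(\mathrm K_p)$ is only an a priori estimate on $C_c^\infty(\rn)$, the unboundedness of a Riesz transform does not by itself disprove it. In (ii), we bridge this gap by a continuity argument in the coefficients.

\begin{prop}\label{p4}
Let $q\in(1,2)$. If $w$ satisfies $(\mathrm H_q)$ and supports $(\mathrm P_\sigma)$ for every $\sigma>q$, then $w$ supports $(\mathrm P_q)$.
\end{prop}

Its proof combines an argument of Gehring type with Lipschitz truncation, in the spirit of Keith and Zhong \cite{KZ}.

Section \ref{s2} contains preliminaries, and Sections \ref{s3}--\ref{s6} contain the proofs of the four propositions. From now on we write $L$ for $L_w$. The notation $X\ls Y$ means $X\le CY$, and $X\sim Y$ means $X\ls Y\ls X$. We let $(\cdot,\cdot)$ be the inner product of $L^2$ and $M$ the uncentered maximal operator of the measure $dw$. For a ball $B$, let $U_1(B):=4B$ and $U_j(B):=2^{j+1}B\setminus2^jB$ for $j\ge2$.

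\section{Preliminaries}\label{s2}

\subsection{Muckenhoupt weights}

The measure $dw$ is doubling. It is also reverse doubling: $w(B(x,R))\ge c(R/r)^cw(B(x,r))$ for $r<R$ and some $c>0$. If $w\in A_q(\rn)$, then $(\mathrm P_q)$ holds with $\kappa=1$; see \cite{FKS}. In particular, this is so for some $q=\tau_0\in(1,2)$, which we fix.

We use the following form of \cite[Theorem 5.1]{HKo}. Suppose that $\av{|f-f_B|}B\le r_B\av{g^\tau}{\kappa B}^{1/\tau}$ for all balls $B$. Then
\begin{equation}\label{sob}
\av{|f-f_B|^\sigma}B^{1/\sigma}\ls r_B\av{g^\tau}{5\kappa B}^{1/\tau}\qquad\text{if }\sigma,\tau\in[1,\infty)\text{ and }\frac1\sigma>\frac1\tau-\frac1{D_w}.
\end{equation}

\begin{lem}\label{lext}
Let $G_0$ be a bounded Lipschitz domain, $E_0\subset G_0$ a non-empty open set, and $(G,E)$ the image of $(G_0,E_0)$ under a similarity of ratio $\ell$. Every Lipschitz function $f$ on $G$ satisfies $\|f-f_E\|_{2,G}\ls\ell\|\nabla f\|_{2,G}$ and has a Lipschitz extension $\tilde f$ to $\rn$ with
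$$\|\tilde f\|_2+\ell\|\nabla\tilde f\|_2\ls\|f\|_{2,G}+\ell\|\nabla f\|_{2,G}.$$
The constants depend only on $G_0$, $E_0$ and the $A_2$ constant of $w$.
\end{lem}

\begin{proof}
Similarities preserve the $A_2$ constant, so let $G=G_0$. The unweighted maximal operator $\mathcal M$ is bounded on $L^2(w,\rn)$. The usual potential estimate gives $|f-c|\ls\mathcal M(\one_G|\nabla f|)$ on $G$ for some constant $c$. As $w(E)\sim w(G)$, the first claim follows.

For the second, a partition of unity reduces matters to a domain $G=\{x_n>\gamma(x')\}$ with $\gamma$ being $\kappa$-Lipschitz. Put $\tau(x):=(\gamma(x')-x_n)_+$, and let $\tilde f(x)$ be the Lebesgue mean of $f(x+\tau(x)[(\kappa+3)e_n+y])$ over $|y|<1$. This is a Lipschitz extension with $|\tilde f|\ls\mathcal M(\one_Gf)$ and $|\nabla\tilde f|\ls\mathcal M(\one_G|\nabla f|)$.
\end{proof}

\subsection{Sharp maximal functions}

\begin{lem}\label{lN}
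Let $f\in\ch^1_{\rm loc}$ and $p\in(1,2]$.

{\rm(i)} $|f(x)-f(y)|\ls|x-y|[Nf(x)+Nf(y)]$ at Lebesgue points, and $|\nabla f|\ls Nf$ a.e.

{\rm(ii)} If $\sigma\in[1,2]$ and $\frac1p<\frac1\sigma+\frac1{2n}$, then $\|N_\sigma f\|_p\ls\|Nf\|_p$. Also, $\|N_2f\|_2\ls\|\nabla f\|_2$.

{\rm(iii)} Let $X_p\subset\dot\ch^1$ be the closure of $C_c^\infty(\rn)$ under $\|\nabla f\|_2+\|\nabla f\|_p$. Then $X_p$ contains every $f\in\ch^1$ with $\nabla f\in L^p$. If $(\mathrm H_p)$ holds, then it holds on $X_p$.
\end{lem}

\begin{proof}
The first inequality in (i) follows by telescoping averages. Thus, on $\{Nf\le\alpha\}$, $f$ agrees a.e.\ with a $C\alpha$-Lipschitz function, which gives the second.

For (ii), note that $\av{|f-f_B|}B\le r_B\inf_BNf$. By \eqref{sob}, $N_\sigma f\ls[M((Nf)^\tau)]^{1/\tau}$ for some $\tau<p$. Moreover, $Nf\ls[M(|\nabla f|^{\tau_0})]^{1/\tau_0}$.

In (iii) we may take $f$ real. Then $f_\epsilon:=(|f|-\epsilon)_+\operatorname{sgn}f$ vanishes outside a set of finite $w$-measure, so $f_\epsilon\in L^2\cap L^p$. Also $\nabla f_\epsilon\to\nabla f$ in $L^2\cap L^p$ as $\epsilon\to0$. Now cut off $f_\epsilon$ and mollify it. The mollifications converge in $\ch^1$ and have supports in a fixed ball, so their gradients converge in $L^p$ too. The last assertion follows from the $L^2$ bound in (ii) and Fatou's lemma.
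\end{proof}

\subsection{Weighted off-diagonal estimates for $L_w$}

We refer to \cite[Section 2]{CMR} for the following facts. The operator $L$ is injective and has a bounded holomorphic functional calculus in $L^2$. The constant in $(\mathrm K_2)$ depends on $A$ only through $\lambda$ and $\Lambda$. If $\mathcal S_t$ is one of $e^{-tL}$, $\sqrt t\nabla e^{-tL}$ and $tLe^{-tL}$, then the Gaffney estimate
\begin{equation}\label{gaf}
\|\mathcal S_t(\one_Eh)\|_{2,F}\ls e^{-c\dist(E,F)^2/t}\|h\|_{2,E}
\end{equation}
holds for closed sets $E$ and $F$. By composition, it also holds for $t^{3/2}\nabla Le^{-tL}$.

If $A$ is real symmetric, then the kernel of $e^{-tL}$ is bounded by $Cw(B(x,\sqrt t))^{-1}e^{-c|x-y|^2/t}$, with constants depending on $A$ only through $\lambda$ and $\Lambda$; see \cite{CR08}. Hence $(\mathrm G_1)$ holds in that case. The condition $(\mathrm G_2)$ always holds, and $(\mathrm G_s)$ implies $(\mathrm G_\sigma)$ for $\sigma\in[s,2]$ by interpolation.

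\begin{lem}\label{lod}
Assume $(\mathrm G_s)$, and let $\sigma\in(s,2]$ or $\sigma=s=2$. Let $h\in L^2$ be supported in a ball $B$ of radius $r$, and put $[h]_B:=w(B)^{\frac12-\frac1\sigma}\|h\|_\sigma$.

{\rm(i)} If $B'$ has radius $r$, then $\|\mathcal S_{r^2}h\|_{2,B'}\ls e^{-c\dist(B,B')^2/r^2}[h]_B$.

{\rm(ii)} $\|\mathcal S_th\|_{2,U_j(B)}\ls e^{-c4^jr^2/t}[h]_B$ if $j\ge2$ and $t>0$, or if $j=1$ and $t\ge r^2$.

{\rm(iii)} The operators $e^{-tL}$ are uniformly bounded on $L^\sigma$.
\end{lem}

\begin{proof}
For the semigroup, (i) follows by interpolating $(\mathrm G_s)$ with \eqref{gaf}; by doubling, the Gaussian factor absorbs powers of $w(B)/w(B')$. For the other two families, factor out $e^{-r^2L/2}$, use \eqref{gaf} for the remaining factor, and sum over a lattice of intermediate balls.

If $t\ge r^2$, then (ii) follows from (i) for the concentric ball $\widetilde B$ of radius $\sqrt t$, since $[h]_{\widetilde B}\le[h]_B$. If $t<r^2$, split $h$ into pieces supported in balls of radius $\sqrt t$. This loses a power of $r/\sqrt t$, which the Gaussian factor absorbs when $j\ge2$.

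Finally, (i) and H\"older's inequality give $\|e^{-r^2L}h\|_{\sigma,B'}\ls e^{-c\dist(B,B')^2/r^2}\|h\|_\sigma$, and Schur's test gives (iii).
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s3}

We begin with two estimates under the hypotheses of Lemma \ref{lod}. Put $\Pi_r:=(I-e^{-r^2L})^n$.

\begin{lem}\label{lat}
Let $h\in L^2$ be supported in a ball $B$ of radius $r$. Then
$$\int_{\rn\setminus8B}N(L^{-1/2}\Pi_rh)\,dw\ls w(B)^{1/2}[h]_B.$$
If $h\in\ch^1$, then also $r\int_{\rn\setminus8B}|L^{1/2}\Pi_rh|\,dw\ls w(B)^{1/2}[h]_B$.
\end{lem}

\begin{proof}
We have $u:=L^{-1/2}\Pi_rh=r\int_0^\infty k(t)e^{-tr^2L}h\,dt$, where
$$k(t):=\pi^{-1/2}\sum_{m=0}^n(-1)^m\binom nm(t-m)^{-1/2}\one_{\{t>m\}}.$$
This function is integrable, and $|k(t)|\ls t^{-n-1/2}$ for $t\ge2n$. Hence $\int_0^\infty|k(t)|t^{-\nu/2}e^{-c4^j/t}\,dt\ls2^{-(2n-1)j}$ for $\nu\in\{0,1,2\}$. Since $w(2^jB)\ls4^{nj}w(B)$ and $n\ge2$, Lemma \ref{lod}(ii) gives, for $j\ge2$,
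\begin{equation}\label{tail}
w(2^jB)^{1/2}\big\|r^{-1}|u|+|\nabla u|+r|Lu|\big\|_{2,U_j(B)}\ls2^{-j}w(B)^{1/2}[h]_B.
\end{equation}
The term $Lu=L^{1/2}\Pi_rh$ is included only when $h\in\ch^1$. (To take $\nabla$ and $L$ under the integral, first apply $e^{-\epsilon L}$ and then let $\epsilon\to0$.) This proves the second claim.

By Lemma \ref{lod}(iii), $\|u\|_\sigma\ls r\|h\|_\sigma$. Together with \eqref{tail}, this yields $\|u\|_1\ls rw(B)^{1/2}[h]_B$. Let $j\ge3$. A ball of radius at most $2^{j-2}r$ which meets $U_j(B)$ lies in $V_j:=\bigcup_{|i-j|\le1}U_i(B)$. Using $(\mathrm P_{\tau_0})$ on such balls and $\|u\|_1$ on larger ones, we obtain
$$Nu\ls[M(|\nabla u|^{\tau_0}\one_{V_j})]^{1/\tau_0}+\frac{\|u\|_1}{2^jr\,w(2^jB)}\qquad\text{on }U_j(B).$$
By \eqref{tail}, the integral of the right side over $U_j(B)$ is $\ls2^{-j}w(B)^{1/2}[h]_B$. Summing in $j$ proves the first claim.
\end{proof}

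Next, let $B_i$ be balls, and let $E_i\subset B_i$ have bounded overlap and satisfy $w(E_i)\sim w(B_i)$. Then
\begin{equation}\label{sum}
\|F_i\|_{2,U_j(B_i)}\le e^{-c4^j}w(B_i)^{1/2}\ \text{ for all }i,j\quad\Longrightarrow\quad\Big\|\sum_i|F_i|\Big\|_2^2\ls w\Big(\bigcup_iE_i\Big).
\end{equation}
Indeed, $\int|F_iv|\,dw\ls\int_{E_i}[M(|v|^2)]^{1/2}\,dw$ for $v\in L^2$, and Kolmogorov's inequality applies after summing in $i$.

\begin{proof}[Proof of Proposition \ref{p1}]
(i) Choose $\sigma$ as in Lemma \ref{lod} with $\frac1p<\frac1\sigma+\frac1{2n}$. For $\alpha>0$, the open set $\Omega:=\{N_\sigma f>\alpha\}$ has finite $w$-measure. Cover it by Whitney balls $B_i\subset\Omega$ of radii $r_i$ and bounded overlap, with a subordinate partition of unity satisfying $|\nabla\varphi_i|\ls1/r_i$. Put $f_i:=(f-f_{B_i})\varphi_i$. Since $\|\nabla f_i\|_2\ls\|\nabla f\|_{2,B_i}$, the function $g:=f-\sum_if_i$ is well defined in $\dot\ch^1$.

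A fixed dilate of $B_i$ meets $\rn\setminus\Omega$. Hence $[f_i]_{B_i}\ls\alpha r_iw(B_i)^{1/2}$, and $|f_{B_i}-f_{B_k}|\ls\alpha r_k$ whenever $B_i$ meets $B_k$. We have $\nabla g=\sum_i(f_{B_i}-f_{B_k})\nabla\varphi_i$ on $B_k$ and $\nabla g=\nabla f$ off $\Omega$. Therefore $|\nabla g|\ls\min\{N_\sigma f,\alpha\}$. Write
$$L^{1/2}f=L^{1/2}\Big(g+\sum_i(I-\Pi_{r_i})f_i\Big)+\sum_iL^{1/2}\Pi_{r_i}f_i.$$
By $(\mathrm K_2)$, Lemma \ref{lod}(ii) and \eqref{sum}, the first term has squared $L^2$ norm $\ls\|\nabla g\|_2^2+\alpha^2w(\Omega)$. By Lemma \ref{lat}, the second has $L^1$ norm $\ls\alpha w(\Omega)$ outside $\bigcup_i8B_i$. Thus
$$w(\{|L^{1/2}f|>\alpha\})\ls\alpha^{-2}\int\min\{N_\sigma f,\alpha\}^2\,dw.$$
Integrate against $\alpha^{p-1}\,d\alpha$ and apply Lemma \ref{lN}(ii).

(ii) The sublinear operator $Th:=N(L^{-1/2}h)$ is bounded on $L^2$. Fix $\sigma\in(s,p)$, $h\in L^2\cap L^\sigma$ and $\alpha>0$. Let $Q_i$ be the maximal dyadic cubes with $\av{|h|^\sigma}{Q_i}>\alpha^\sigma$. Let $\Omega$ be their union, $B_i$ their circumscribed balls, $r_i:=r_{B_i}$ and $h_i:=h\one_{Q_i}$. Then $[h_i]_{B_i}\ls\alpha w(B_i)^{1/2}$ and $w(\Omega)\le\alpha^{-\sigma}\|h\|_\sigma^\sigma$. In the decomposition
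$$h=\Big(h\one_{\rn\setminus\Omega}+\sum_i(I-\Pi_{r_i})h_i\Big)+\sum_i\Pi_{r_i}h_i,$$
the first term has squared $L^2$ norm $\ls\alpha^{2-\sigma}\|h\|_\sigma^\sigma$, by \eqref{sum}. By Lemma \ref{lat}, $\sum_iT(\Pi_{r_i}h_i)$ has $L^1$ norm $\ls\alpha w(\Omega)$ outside $\bigcup_i8B_i$. So $T$ is of weak type $(\sigma,\sigma)$, and the Marcinkiewicz theorem gives (ii).

(iii) By interpolation, $\|Th\|_s\ls\|h\|_s$ for all $s\in[p,2]$. Since $(\mathrm G_2)$ holds, it suffices to show that $(\mathrm G_{s_0})$ implies $(\mathrm G_s)$ when $p\le s<s_0\le2$ and $\frac1s<\frac1{s_0}+\frac1{2n}$. Choose $\sigma$ as in Lemma \ref{lod} for $s_0$, with $\frac1s<\frac1\sigma+\frac1{2n}$.

Let $f\in\ch^1$, let $B$ have radius $r$, and let $\chi_R$ be a standard cutoff equal to $1$ on $B(0,R)$. For $v\in L^2$ supported in $B$, \eqref{gaf} for $L^*$ shows that $(Le^{-r^2L}\chi_R,v)=\fa(\chi_R,e^{-r^2L^*}v)\to0$ as $R\to\infty$. So, on $B$, $Le^{-r^2L}f$ is the weak limit of $Le^{-r^2L}((f-f_B)\chi_R)$. Split $(f-f_B)\chi_R$ along a lattice of balls of radius $r$. Lemma \ref{lod}(i) and doubling then give $\|rLe^{-r^2L}f\|_{2,B}\ls w(B)^{1/2}\inf_BN_\sigma f$. Hence, with $h:=L^{1/2}f$,
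$$\|rL^{1/2}e^{-r^2L}h\|_{2,B}\ls w(B)^{\frac12-\frac1s}\|N_\sigma f\|_{s,B}.$$
By density, this holds for all $f\in\dot\ch^1$, that is, for all $h\in L^2$. Moreover, $\|N_\sigma f\|_s\ls\|Th\|_s\ls\|h\|_s$. Now use
$$e^{-r^2L}h=\frac2{\sqrt\pi}\int_0^\infty L^{1/2}e^{-(r^2+t^2)L}h\,dt$$
and apply the last estimate on the ball concentric with $B$ of radius $\sqrt{r^2+t^2}$. Since $s<2$, reverse doubling makes the resulting integral converge, and $(\mathrm G_s)$ follows.

(iv) Let $g\in L^2$ be supported in a ball $B$ of radius $r$. Put $v:=e^{-r^2L^*}g$ and $F:=r^{-1}|v|+r|L^*v|\in\ch^1$. For every ball $B'$, Caccioppoli's inequality gives
$$\av{|\nabla v|^2}{B'}\ls\av{|\nabla v|^\tau}{10B'}^{2/\tau}+\av{F^2}{10B'}$$
with a fixed $\tau<2$. Here we test the equation with a cutoff of $v-v_{2B'}$ and use \eqref{sob} if $r_{B'}\le r$, and we test it with a cutoff of $v$ otherwise. Gehring's lemma for doubling measures \cite[Theorem 3.3]{ZG} now gives
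$$\av{|\nabla v|^q}{B'}^{1/q}\ls\av{|\nabla v|^2}{10B'}^{1/2}+\av{F^q}{10B'}^{1/q}$$
for all $q>2$ close to $2$; compare \cite[Section 8]{CMR}. Fix such a $q$ with $\frac1q>\frac12-\frac1{D_w}$. Since $\frac1{p'}\ge\frac12-\frac1{D_w}$, there exists $s\in(1,p)$ with $\frac1{s'}>\frac1q-\frac1{D_w}$. For $r_{B'}=r$, apply \eqref{sob} to $v$ and to $F$, and then \eqref{gaf}:
$$\av{|v|^{s'}}{B'}^{1/s'}\ls r\av{(|\nabla v|+F+r|\nabla F|)^2}{CB'}^{1/2}\ls w(B')^{-1/2}e^{-c\dist(B,B')^2/r^2}\|g\|_2.$$
Summing over a lattice of balls $B'$ gives $\|v\|_{s'}\ls w(B)^{\frac12-\frac1s}\|g\|_2$, which is the dual form of $(\mathrm G_s)$.
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s4}

In this section, implicit constants depend only on $n$ and the $A_2$ constant of $w$, while $C_\ve$ may also depend on $\ve$. In particular, translating or dilating $w$ changes neither.

We first describe the ladder. For $t\in\rr$ and $y=(y_1,y')\in\rr\times\rr^{n-2}$, use $(t,y)$ as coordinates of the point $x=2^t(1,y)/|(1,y)|$, so that $|x|=2^t$. For $j\in\mathbb Z$, define
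\begin{align*}
O_j&:=\{2j<t<2j+1,\ -2<(-1)^jy_1<6,\ |y'|_\infty<2\}&&\text{(nodes)},\\
\Gamma_j&:=\{2j+\tfrac13<t<2j+\tfrac23,\ |y|_\infty<1\}\subset O_j&&\text{(cores)},\\
T_j&:=\{2j+1\le t\le2j+2,\ |y|_\infty<1\}&&\text{(short tubes)},\\
T_j'&:=\{2j+1\le t\le2j+4,\ 3<(-1)^jy_1<5,\ |y'|_\infty<1\}&&\text{(long tubes)}.
\end{align*}
The tube $T_j$ joins $O_j$ to $O_{j+1}$, and $T_j'$ joins $O_j$ to $O_{j+2}$. All tubes and cores have pairwise disjoint closures. Each tube is at a positive distance from every node except its two ends, and its union with these two nodes is a Lipschitz domain. Dilation by $16$ shifts $j$ by $2$, so Lemma \ref{lext} applies uniformly in $j$. Put
$$S_j:=\{4^j<|x|<4^{j+1}\},\qquad g_j:=16^{-j}w(S_j).$$
Then $S_j$ is connected, $O_j\subset S_j$ and $g_j\sim g_{j+1}$.

Let $T\in\{T_j,T_j'\}$ have inner end $O^-$ and outer end $O^+$, with cores $\Gamma^\pm$. Put $G_T:=O^-\cup T\cup O^+$. By Lemma \ref{lext},
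\begin{equation}\label{drop}
g_j^{1/2}|v_{\Gamma^+}-v_{\Gamma^-}|\ls\|\nabla v\|_{2,G_T}.
\end{equation}
The \emph{conductance} $c(T)$ is the infimum of $\|\nabla\phi\|_{2,T}^2$ over real Lipschitz functions $\phi$ on $G_T$ with $\phi=0$ on $O^-$ and $\phi=1$ on $O^+$. By \eqref{drop} and a radial competitor, $c(T)\sim g_j$. Let $K\ge1$ be a large number, to be fixed later, and choose a competitor $\phi_T$ with $\|\nabla\phi_T\|_{2,T}^2\le(1+K^{-1})c(T)$.

\begin{lem}\label{lohm}
For every $v\in\ch^1_{\rm loc}$,
$$\Big|\int_T\nabla v\cdot\nabla\phi_T\,dw-c(T)(v_{\Gamma^+}-v_{\Gamma^-})\Big|\ls g_j^{1/2}\big[\|\nabla v\|_{2,O^-\cup O^+}+K^{-1/2}\|\nabla v\|_{2,T}\big].$$
\end{lem}

\begin{proof}
We may take $v$ real and Lipschitz. If $\zeta$ is real and Lipschitz and vanishes on $O^\pm$, then $\|\nabla(\phi_T+\tau\zeta)\|_{2,T}^2\ge c(T)$ for all $\tau\in\rr$. Hence
\begin{equation}\label{el}
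\Big|\int_T\nabla\zeta\cdot\nabla\phi_T\,dw\Big|\le K^{-1/2}c(T)^{1/2}\|\nabla\zeta\|_{2,T}.
\end{equation}
By Lemma \ref{lext} and a cutoff, there are Lipschitz functions $e^\pm$, equal to $v-v_{\Gamma^\pm}$ on $O^\pm$ and to $0$ on $O^\mp$, with $\|\nabla e^\pm\|_2\ls\|\nabla v\|_{2,O^\pm}$. Apply \eqref{el} to
$$\zeta:=v-v_{\Gamma^-}-(v_{\Gamma^+}-v_{\Gamma^-})\phi_T-e^+-e^-$$
and use \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
We may assume that $\ve$ is small.

\emph{Step 1: the discrete network.} For $\delta>0$, put
$$d_j:=(ie^\ve)^jg_j^{-1/2},\quad Z_j:=(i+\delta)\sqrt{g_jg_{j+1}},\quad Y_j:=-2i(i+\delta)g_j\sinh\ve-Z_{j-1}-Z_j.$$
Since $ie^\ve+(ie^\ve)^{-1}=2i\sinh\ve$, we have
\begin{equation}\label{kir}
Y_jd_j+Z_{j-1}(d_{j-1}+d_j)+Z_j(d_j+d_{j+1})=0.
\end{equation}
Think of $d_j$ as the voltage between $O_j$ and $O_{j+1}$, and of $Y_j$ and $Z_j$ as the admittances of $T_j$ and $T_j'$. Then \eqref{kir} says that no net current crosses a sphere separating $O_j$ from $O_{j+1}$. We fix $\delta$ as a small multiple of $\ve$, so that
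$$\Re Y_j=2g_j\sinh\ve-\delta\big(\sqrt{g_{j-1}g_j}+\sqrt{g_jg_{j+1}}\big)\ge\ve g_j.$$

Let $J\ge6$ and $\mathcal A:=\{1<|x|<4^{J+1}\}$. From now on, ``tubes'' are only the $T_j$ with $0\le j\le J-1$ and the $T_j'$ with $0\le j\le J-2$. Let $\xi=(\xi_1,\dots,\xi_{J-2})\in\cc^{J-2}$ with $|\xi_j|\le\ve/2$, and put $\xi_0:=\xi_{J-1}:=0$. Define $a:=a_0$ outside $\mathcal A$ and, in $\mathcal A$,
$$a:=\begin{cases}
K&\text{on }O_0,\dots,O_J,\\
(Y_j+g_j\xi_j)/c(T_j)&\text{on the tube }T_j,\\
Z_j/c(T_j')&\text{on the tube }T_j',\\
1/K&\text{elsewhere.}
\end{cases}$$
On the tubes, $C_\ve^{-1}\le\Re a\le|a|\le C_\ve$. We take $K\ge C_\ve$ and $\mathcal K:=\{z:\ \Re z\ge1/K,\ |z|\le K\}$. Then $a$ takes its values in $\mathcal K$.

Let $\psi_j$ equal $0$ for $|x|\le2^{2j+1}$ and $1$ for $|x|\ge2^{2j+2}$, and be affine in $|x|$ in between. The function $U:=\sum_{j=0}^{J-1}d_j\psi_j$ is constant on each node, and $\|\nabla U\|_{2,S_j}\ls e^{\ve j}$. Let $\ch_0^1(\mathcal A)$ be the closure of $C_c^\infty(\mathcal A)$ in $\ch^1$, and
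$$\mathcal V:=\{v\in\ch_0^1(\mathcal A):\ v_{\Gamma_j}=0\text{ for }0\le j\le J\}.$$
By the Lax--Milgram lemma, there is a unique $u=U+z$ with $z\in\mathcal V$ and $\fa(u,v)=0$ for all $v\in\mathcal V$. It depends continuously on $\xi$, and $u_{\Gamma_{j+1}}-u_{\Gamma_j}=d_j$.

\emph{Step 2: energy bounds independent of $K$ and $J$.} Put $E_j(v)^2:=\int_{S_j}\Re a\,|\nabla v|^2\,dw$. We claim that
\begin{equation}\label{en}
E_k(u)\le C_\ve e^{\ve k},\qquad0\le k\le J.
\end{equation}
Since $z_{\Gamma_j}=0$, Lemma \ref{lext} on $O_j$ and on $S_j$ gives
\begin{equation}\label{zp}
16^{-j}\int_{S_j\setminus\text{tubes}}a|z|^2\,dw\ls K\|\nabla z\|_{2,O_j}^2+K^{-1}\|\nabla z\|_{2,S_j}^2\ls E_j(z)^2.
\end{equation}
Fix a Lipschitz partition of unity $\{\chi_j\}_{j\in\mathbb Z}$ on $\rn\setminus\{0\}$, with compact supports, such that $\chi_{j+2}(16x)=\chi_j(x)$ and $\chi_j=1$ on $\Gamma_j\cup T_j\cup T_j'$. For $\eta\in(0,1]$, let $\omega_j:=e^{-2\eta|j-k|}$ and $\omega:=\sum_j\omega_j\chi_j$. On $S_j$ we have $\omega\sim\omega_j$ and $|\nabla\omega|\ls\eta4^{-j}\omega_j$. As $\omega$ is constant on each core, $\omega z\in\mathcal V$. As $\nabla\omega=0$ on the tubes and $a>0$ in the rest of $\mathcal A$, \eqref{zp} gives
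$$\Re\fa(z,\omega z)\ge(c-C\eta)\sum_{j=0}^J\omega_jE_j(z)^2.$$
Here $c$ and $C$ depend neither on $K$ nor on $\ve$. Fix $\eta$ with $C\eta\le c/2$, and assume $\ve<\eta/2$. Now $|a|\le C_\ve\Re a$ in $\mathcal A$, and $|a|\le C_\ve$ wherever $\nabla U\ne0$. Using \eqref{zp} again, we find that
$$|\fa(z,\omega z)|=|\fa(U,\omega z)|\le C_\ve\sum_{j=0}^J\omega_je^{\ve j}E_j(z).$$
Hence $E_k(z)^2\le C_\ve\sum_j\omega_je^{2\ve j}\le C_\ve e^{2\ve k}$, which proves \eqref{en}. In particular, for a tube $T\in\{T_j,T_j'\}$,
\begin{equation}\label{en2}
K^{1/2}\|\nabla u\|_{2,O_j},\quad\|\nabla u\|_{2,T},\quad K^{-1/2}\|\nabla u\|_{2,S_j}\quad\text{are at most }C_\ve e^{\ve j}.
\end{equation}

\emph{Step 3: choice of $\xi$.} Let $1\le j\le J-2$. The only tubes on which $\psi_j$ is not constant are $T_j$, $T_{j-1}'$ and $T_j'$. For each of these tubes $T$, the function $\phi_T-\psi_j$ on $G_T$ vanishes on both ends. Extend it by Lemma \ref{lext}. Multiply the extension by a cutoff at scale $4^j$ which equals $1$ on $T$ and is supported so close to $T$ that it vanishes on all other tubes and on all nodes except the two ends. Adding these three products to $\psi_j$, we obtain a real Lipschitz function $\Psi_j$ with the following properties:
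\begin{itemize}
\item $\Psi_j=\phi_T$ on each of the three tubes;
\item $\Psi_j=\psi_j$ on all other tubes, on all nodes, and off a compact subset of $\mathcal A$;
\item $\nabla\Psi_j=0$ a.e.\ outside $S_{j-1}\cup\dots\cup S_{j+2}$, and $\|\nabla\Psi_j\|_2\ls g_j^{1/2}$.
\end{itemize}
Only the three tubes and the region where $a$ was defined to be $1/K$ contribute to $\fa(u,\Psi_j)$. By Lemma \ref{lohm} and \eqref{en2},
$$\big|\fa(u,\Psi_j)-(Y_j+g_j\xi_j)d_j-Z_{j-1}(d_{j-1}+d_j)-Z_j(d_j+d_{j+1})\big|\le C_\ve K^{-1/2}g_j^{1/2}e^{\ve j}.$$
In view of \eqref{kir} and $g_j|d_j|=g_j^{1/2}e^{\ve j}$, this reads
$$\fa(u,\Psi_j)=g_jd_j\,[\xi_j-\mathcal E_j(\xi)],\qquad|\mathcal E_j(\xi)|\le C_\ve K^{-1/2},$$
with $\mathcal E_j$ continuous. Fix $K$, independently of $J$, so that $C_\ve K^{-1/2}\le\ve/2$. Then $\mathcal E=(\mathcal E_j)_j$ maps the closed polydisc $\{|\xi_j|\le\ve/2\}$ into itself. By Brouwer's theorem it has a fixed point, which we take as $\xi$. Thus $\fa(u,\Psi_j)=0$ for $1\le j\le J-2$.

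Let $v\in\ch^1_{\rm loc}$ be constant on $\{|x|<16\}$ and constant on $\{|x|>4^{J-1}\}$. Then
$$v-v_{\Gamma_1}-\sum_{j=1}^{J-2}(v_{\Gamma_{j+1}}-v_{\Gamma_j})\Psi_j\in\mathcal V,$$
and therefore $\fa(u,v)=0$.

\emph{Step 4: filling the hole.} Now that $K$ is fixed, \eqref{en2} gives $\|\nabla u\|_{2,S_j}\le C_\ve e^{\ve j}$. Let $B_*:=B(0,4^{J-1})$ and $u_1:=\psi_2(u-u_{\Gamma_2})$. For $v\in\ch_0^1(B_*)$, Step 3 gives $\fa(u,\psi_2(v-v_{\Gamma_2}))=0$. The integrand here agrees with that of $\fa(u_1,v)$ outside $S_2$. So Lemma \ref{lext} on $S_2$ gives $|\fa(u_1,v)|\le C_\ve\|\nabla v\|_2$. By the Lax--Milgram lemma, there exists $u_2\in\ch_0^1(B_*)$ with $\|\nabla u_2\|_2\le C_\ve$ such that $h:=u_1-u_2$ is a weak solution in all of $B_*$.

Clearly $\|\nabla h\|_{2,B_*}\le C_\ve e^{\ve J}$. For $3\le m\le J-3$, \eqref{drop} for $T_m$ gives
$$\|\nabla h\|_{2,B(0,4^{m+2})}\ge cg_m^{1/2}|d_m|-C_\ve=ce^{\ve m}-C_\ve.$$
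Fix $m\ge3$ so that the right side is at least $1$. This $m$ depends only on $n$, $\ve$ and the $A_2$ constant. We may therefore assume, after a translation and a dilation, that $x_0=0$ and $r=4^{m+2}$. Let $J$ be the least integer with $4^{J-1}\ge R$. Then $J\ge m+3$ and $e^{\ve J}\le C_\ve(R/r)^\ve$, which completes the proof.
\end{proof}

\section{Proof of Proposition \ref{p3}}\label{s5}

The first lemma passes from a priori estimates to semigroup bounds.

\begin{lem}\label{lcont}
Let $p\in(1,2)$. If $(\mathrm K_p)$ holds for every scalar $a$, then $(\mathrm H_p)$ holds, and $(\mathrm G_p)$ holds for every scalar $a$.
\end{lem}

\begin{proof}
For $a\equiv1$ we have $(\mathrm G_1)$, so Proposition \ref{p1}(ii) and $(\mathrm K_p)$ give $(\mathrm H_p)$.

Write a given scalar coefficient as $a=e^{\alpha+i\beta}$, with $\alpha,\beta$ real and bounded and $\|\beta\|_\infty<\pi/2$. For a small $\epsilon_0>0$, the coefficients $a_\theta:=e^{\alpha+i\theta\beta}$ are uniformly elliptic for $\theta$ in
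$$\mathcal U:=\{|\Re\theta|<1+3\epsilon_0,\ |\Im\theta|<3\epsilon_0\}.$$
Let $L_\theta$ be the corresponding operators. Then $\theta\mapsto e^{-tL_\theta}$ is holomorphic; see \cite[Chapters VII and IX]{Ka}. So is $\theta\mapsto L_\theta^{1/2}f\in L^2$ for $f\in\ch^1$, and hence for $f\in\dot\ch^1$. Indeed, by $(\mathrm K_2)$ it is the bounded pointwise limit, as $\epsilon\to0$, of the holomorphic functions
$$e^{-\epsilon L_\theta}L_\theta^{1/2}f=\frac2{\sqrt\pi}\int_0^\infty L_\theta e^{-(\epsilon+t^2)L_\theta}f\,dt.$$
Fix $s\in(p,2)$ with $\frac1p<\frac1s+\frac1{2n}$. Let $W$ be the open set of points of $\mathcal U$ near which $L_\theta$ satisfies $(\mathrm G_s)$ with a uniform constant.

\emph{Step 1. There is $c=c(p,s)>0$ with the following property. If $\theta_1\in[0,1]$, $\zeta\in\cc$, $0<|\zeta|\le\epsilon_0$, and $(\mathrm G_p)$ holds uniformly on the segment $[\theta_1-\zeta,\theta_1]$, then $\{|\theta-\theta_1|<c|\zeta|\}\subset W$.}

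The function $\Theta(z):=\theta_1+\zeta z^2e^{z^2}$ maps the strip $0\le\Re z\le1$ into $\mathcal U$, and it maps the imaginary axis into the segment. Apply Stein's interpolation theorem to $\one_B\exp(-r_B^2L_{\Theta(z)})$, using $(\mathrm G_p)$ on $\Re z=0$ and $(\mathrm G_2)$ on $\Re z=1$. It shows that $(\mathrm G_s)$ holds uniformly at the points $\Theta(z)$ with $0\le\Re z\le x_*$, where $\frac1s=\frac{1-x_*}p+\frac{x_*}2$. Since $\Theta$ is even, these points include $\Theta(\{|z|<x_*\})$. The claim follows because $z\mapsto z^2e^{z^2}$ is an open map.

\emph{Step 2. If $\theta_1\in[0,1]$ and $[0,\theta_1]\subset W$, then $(\mathrm G_p)$ holds uniformly on $[0,\theta_1]$.}

By Proposition \ref{p1}(i) and Lemma \ref{lN}(iii), $\|L_\theta^{1/2}f\|_p\ls\|\nabla f\|_p$ on $X_p$, locally uniformly in $\theta\in W$. Cauchy's estimates for $(L_\theta^{1/2}f,g)$, with $g\in L^2\cap L^{p'}$, yield
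$$\|(L_\theta^{1/2}-L_{\theta'}^{1/2})f\|_q\le C|\theta-\theta'|\,\|\nabla f\|_q,\qquad q\in\{p,2\},\quad\theta,\theta'\in[0,\theta_1].$$
By hypothesis and density, $\|\nabla f\|_p\le C_\theta\|L_\theta^{1/2}f\|_p$ on $X_p$ for each $\theta$. By the last display and compactness, $C_\theta$ may be taken independent of $\theta\in[0,\theta_1]$. So $L_\theta^{1/2}:X_p\to L^2\cap L^p$ is a norm continuous family that is uniformly bounded below.

We check that it is onto at $\theta=0$, where the coefficient is real. Let $h\in L^2\cap L^p$. By the Gaussian bound, $h_k:=h-e^{-kL_0}h\to h$ in $L^2\cap L^p$ as $k\to\infty$. As $h_k$ lies in the range of $L_0$, we have $h_k=L_0^{1/2}f_k$ with $f_k\in\ch^1$. By Proposition \ref{p1}(ii) and Lemma \ref{lN}, $f_k\in X_p$. So the range is dense, and it is also closed.

By the method of continuity, $L_\theta^{1/2}$ is onto for all $\theta\in[0,\theta_1]$. Since $L_\theta^{1/2}$ is injective on $\dot\ch^1$, every $f\in\dot\ch^1$ with $L_\theta^{1/2}f\in L^p$ belongs to $X_p$. Hence $\|Nf\|_p\ls\|\nabla f\|_p\ls\|L_\theta^{1/2}f\|_p$ for such $f$, uniformly in $\theta$. Proposition \ref{p1}(iii) finishes Step 2.

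\emph{Step 3.} For purely imaginary $\theta$, the coefficient $a_\theta$ is real. So Step 1 with $\theta_1=0$ and $\zeta=i\epsilon_0$ gives $0\in W$. Let $\theta_0:=\sup\{\tau\in[0,1]:\ [0,\tau]\subset W\}>0$. Apply Steps 2 and 1 with $\zeta:=\min\{\epsilon_0,\theta_0/2\}$ and with $\theta_1<\theta_0$ close to $\theta_0$. This gives $\theta_0\in W$. As $W$ is open, $[0,1]\subset W$, and Step 2 gives $(\mathrm G_p)$ for $a_1=a$.
\end{proof}

\begin{lem}\label{ldim}
Let $p\in(1,2)$. If $(\mathrm G_p)$ holds for every scalar $a$, then $p\ge\frac{2D_w}{D_w+2}$.
\end{lem}

\begin{proof}
Fix $\sigma\in(p,2)$ and $\ve>0$.

\emph{Step 1: energy decay.} Let $a$ be scalar, and let $h$ be a weak solution of $\div(wa\nabla h)=0$ in $B:=B(x,R)$ with finite energy. We claim that, for $r\le R/16$,
\begin{equation}\label{dec}
\|\nabla h\|_{2,B(x,r)}\ls\frac Rr\Big[\frac{w(B(x,r))}{w(B)}\Big]^{\frac1\sigma-\frac12}\|\nabla h\|_{2,B},
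\end{equation}
with a constant that depends on $a$ only through $\lambda$, $\Lambda$ and the constant in $(\mathrm G_p)$.

Assume $h_B=0$. Take $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$, $\varphi=1$ on $\frac12B$ and $|\nabla\varphi|\ls1/R$. Let $g\in L^2$ be supported in $\frac18B$, and put $g_t:=e^{-tL}g$. Then
$$(g,\varphi\bar h)=(g_{R^2},\varphi\bar h)+\int_0^{R^2}\fa(g_t,\varphi\bar h)\,dt.$$
Testing the equation for $h$ with $\varphi g_t$, we see that
$$\fa(g_t,\varphi\bar h)=\int a\,(h\nabla g_t-g_t\nabla h)\cdot\nabla\varphi\,dw.$$
Here $\nabla\varphi$ is supported in $U_2(\frac18B)$. Lemma \ref{lod}(ii) and the Poincar\'e inequality give $|(g,\bar h)|\ls[g]_BR\|\nabla h\|_{2,B}$. By duality,
$$\|h\|_{\sigma',\frac18B}\ls Rw(B)^{\frac12-\frac1\sigma}\|\nabla h\|_{2,B}.$$
The inequalities of Caccioppoli and H\"older on $B(x,2r)$ now give \eqref{dec}.

\emph{Step 2: uniformity.} Let $\mathcal K$ and $C$ be as in Proposition \ref{p2}, and let $\gamma$ be the standard Gaussian measure. The measurable maps $a:\rn\to\mathcal K$ form a complete metric space under the $L^1(\gamma)$ distance. Let $\mathcal F_k$ be the set of those for which $(\mathrm G_p)$ holds with constant $k\in\mathbb N$.

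Each $\mathcal F_k$ is closed. Indeed, let $a_j\to a$ a.e., with corresponding operators $L_j$ and $L$. If $v_j:=(I+L_j)^{-1}g$ and $v:=(I+L)^{-1}g$, then $\|v_j-v\|_2\ls\|(a_j-a)\nabla v\|_2\to0$. So the semigroups converge strongly, by the Trotter--Kato theorem.

By hypothesis, the sets $\mathcal F_k$ cover the space. By Baire's theorem, there exist $a_0$, $k$ and $\eta>0$ such that $a\in\mathcal F_k$ whenever $\gamma(\{a\ne a_0\})<\eta$.

\emph{Step 3: volume growth.} Put $\rho_x:=1+|x|$. For $\kappa$ large, independent of $x$, both $B(x,\rho_x/\kappa)$ and $\rn\setminus B(x,\kappa\rho_x)$ have $\gamma$-measure less than $\eta$. Suppose that $r\le R/16$, and that $CR<\rho_x/\kappa$ or $r/C>\kappa\rho_x$. Then the coefficient which Proposition \ref{p2} produces from $a_0$, with center $x$, lies in $\mathcal F_k$. Comparing that proposition with \eqref{dec}, we obtain
$$\Big[\frac{w(B(x,R))}{w(B(x,r))}\Big]^{\frac1\sigma-\frac12}\ls\Big(\frac Rr\Big)^{1+\ve},$$
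uniformly in $x$, $r$ and $R$. By doubling, the same holds when $R/r$ is bounded. Any interval $[r,R]$ splits into at most three intervals of these kinds, so the estimate holds for all $r<R$. Thus $D_w(\frac1\sigma-\frac12)\le1+\ve$. Let $\ve\to0$ and $\sigma\to p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Part (ii) follows from Lemmas \ref{lcont} and \ref{ldim}. For (i), we place Meyers' example \cite{Me}, with its critical exponent equal to $p$, at a typical point of the weight. After a translation and a normalization, we may assume that $0$ is a Lebesgue point of both $w$ and $1/w$, and that $w(0)=1$.

Write $(x_1,x_2)=(\varrho\cos\vartheta,\varrho\sin\vartheta)$, let $e_\vartheta$ be the angular unit vector, and put
$$\nu:=1-2/p,\quad a:=I-(1-\nu^2)\,e_\vartheta\otimes e_\vartheta,\quad u:=\varrho^\nu\cos\vartheta,\quad v:=\nu\varrho^\nu\sin\vartheta.$$
Then $a\nabla u=\nabla^\perp v$, where $\nabla^\perp:=(\partial_2,-\partial_1,0,\dots,0)$. Let $\chi\in C_c^\infty(\rn)$ equal $1$ near $0$, and let $\phi$ be smooth, with $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$. Put $\chi_k:=\chi\,\phi(2^k\varrho)$ and
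$$f_k:=\chi_ku,\qquad F_k:=\nabla^\perp(\chi_kv),\qquad G_k:=a\nabla f_k-F_k=ua\nabla\chi_k-v\nabla^\perp\chi_k.$$
Then $f_k\in C_c^\infty(\rn)$ and $\div F_k=0$. Since $(\nu-1)p=-2$, we have $\int|G_k|^p\,dx\ls1$, while $\int|\nabla f_k|^p\,dx\gtrsim k$ for large $k$.

Fix $k$. For $\rho>0$, let $f:=\rho f_k(\cdot/\rho)$, $F:=F_k(\cdot/\rho)$ and $G:=G_k(\cdot/\rho)$. As $a$ is homogeneous of degree zero, $a\nabla f=F+G$. By $(\mathrm G_1)$, Proposition \ref{p1}(ii) and Lemma \ref{lN}(i), $\mathcal R:=\nabla L^{-1/2}$ is bounded on $L^q$ for $q\in(1,2]$. So $\mathcal R^*$ is bounded on $L^q$ for $q\in[2,\infty)$. Since $L$ is self-adjoint,
$$L^{1/2}f=\mathcal R^*(a\nabla f)=\mathcal R^*F+\mathcal R^*G.$$
Moreover, $\mathcal R^*(F/w)=0$ because $\div F=0$. Hence, as $\rho\to0$,
$$\|\mathcal R^*F\|_2^2\ls\int|F|^2(w-2+w^{-1})\,dx=o(\rho^n),\qquad\|\mathcal R^*F\|_{2p}^{2p}=O(\rho^n).$$
By H\"older's inequality, $\|\mathcal R^*F\|_p^p=o(\rho^n)$. Also $\rho^{-n}\|G\|_p^p\to\int|G_k|^p\,dx$ and $\rho^{-n}\|\nabla f\|_p^p\to\int|\nabla f_k|^p\,dx$. Therefore
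$$\limsup_{\rho\to0}\frac{\|L^{1/2}f\|_p}{\|\nabla f\|_p}\ls k^{-1/p}.$$
The operator $L$ does not depend on $k$, so $(\mathrm K_p)$ fails.
\end{proof}

\section{Proof of Proposition \ref{p4}}\label{s6}

\begin{proof}[Proof of Proposition \ref{p4}]
Let $f$ be real, Lipschitz and compactly supported. Put $H:=(N_qf)^q$ and $G:=|\nabla f|^q$, and note that $H$ is bounded. In the first three steps we prove that
\begin{equation}\label{pt}
H(x)\ls MG(x)\qquad\text{for all }x\in\rn.
\end{equation}

\emph{Step 1.} Let $Q$ be a cube, and $B_Q$ its circumscribed ball, of radius $r$. Let $\varphi$ be a standard cutoff equal to $1$ on $3B_Q$ and supported in $4B_Q$, and let $f_0:=(f-f_{4B_Q})\varphi$. Treating balls of radius at most $r$ and larger balls separately, we get $N_qf\le N_qf_0+C\inf_QN_qf$ on $Q$. By $(\mathrm H_q)$ and Lemma \ref{lN},
$$\|N_qf_0\|_q^q\ls\|\nabla f_0\|_q^q\ls\int_{4B_Q}G\,dw+w(Q)\inf_QH.$$
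Hence
\begin{equation}\label{a1}
\av HQ\ls\inf_QH+\av G{4B_Q}.
\end{equation}

\emph{Step 2.} Fix $x$, and put $b:=MG(x)$ and $m:=H(x)+b$. We may assume $m>0$. Let $Q$ be a cube containing $x$, so that $\av HQ\le C_0m$ by \eqref{a1}. Put $\Phi(\alpha):=\av{H\one_{\{H>\alpha\}}}Q$.

For $\alpha\ge C_0m$, let $Q_i$ be the maximal dyadic subcubes of $Q$ with $\av H{Q_i}>\alpha$. Then $\Phi(\alpha)\ls\alpha\sum_iw(Q_i)/w(Q)$. By \eqref{a1}, there is $c\in(0,1)$ such that each $Q_i$ lies in $\{H>c\alpha\}$ or in $\{M(G\one_{5B_Q})>c\alpha\}$. The weak type $(1,1)$ of $M$ gives, with some $C_1\ge1$,
$$\Phi(\alpha)\le C_1\alpha\frac{w(Q\cap\{H>c\alpha\})}{w(Q)}+C_1b.$$
Let $C_2:=2C_1$, and split the level set at height $C_2\alpha$. This gives
$$\Phi(C_2\alpha)\le\Phi(\alpha)\le\frac{C_1}c\big[\Phi(c\alpha)-\Phi(C_2\alpha)\big]+\frac12\Phi(C_2\alpha)+C_1b.$$
Thus $\Phi(C_2\alpha)\le\vartheta\Phi(c\alpha)+Cb$ with a constant $\vartheta<1$. By iteration, there is $\delta>0$, depending only on $w$ and $q$, such that
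\begin{equation}\label{phi}
\Phi(\tau m)\ls\tau^{-\delta}m+b,\qquad\tau\ge1.
\end{equation}

\emph{Step 3.} Let $\sigma:=q(1+\delta/2)$, and let $\kappa$ be the dilation constant in $(\mathrm P_\sigma)$. Given a ball $B\ni x$, let $Q$ be the cube circumscribed about $5\kappa B$. Let $\alpha:=\tau m$ with $\tau\ge\max\{1,2C_0\}$. The set $E:=Q\cap\{H\le\alpha\}$ is non-empty. By Lemma \ref{lN}(i), $f|_E$ has a $C\alpha^{1/q}$-Lipschitz extension $g$ to $\rn$. Comparing with a point of $E$, we get $|f-g|^q\ls r_B^qH$ on $Q\setminus E$. Also $\nabla g=\nabla f$ a.e.\ on $E$. Hence
$$\av{|f-g|^q}Q\ls r_B^q\Phi(\alpha),\qquad\av{|\nabla g|^\sigma}Q\ls\alpha^{\delta/2}[b+\Phi(\alpha)].$$
Apply $(\mathrm P_\sigma)$ and \eqref{sob} to $g$, and use \eqref{phi}:
$$r_B^{-q}\av{|f-f_B|^q}B\ls\tau^{-\delta}m+b+\big[\tau^{-\delta/2}m^{1+\delta/2}+\tau^{\delta/2}m^{\delta/2}b\big]^{\frac1{1+\delta/2}}.$$
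Fixing $\tau$ large and using Young's inequality, we bound the left side by $m/2+Cb$. The supremum over $B\ni x$ gives $H(x)\le[H(x)+b]/2+Cb$, which proves \eqref{pt}.

\emph{Step 4: localization.} Let $u$ be real and Lipschitz, $B$ a ball of radius $r$, and $x,y\in B$ with $\Delta:=u(y)-u(x)\ge0$. For $\ell\ge1$, let $\varphi$ be a cutoff equal to $1$ on $\ell B$ and supported in $2\ell B$, with $|\nabla\varphi|\ls1/(\ell r)$. Put $f:=\varphi\min\{(u-u(x))_+,\Delta\}$. Then $|\nabla f|\le|\nabla u|\one_{2\ell B}+C\Delta/(\ell r)$. By \eqref{pt} and Lemma \ref{lN}(i),
$$\Delta\le Cr[F(x)+F(y)]+C\Delta/\ell,\qquad F:=[M(|\nabla u|^q\one_{2\ell B})]^{1/q}.$$
Fix $\ell\ge2C$ and absorb the last term. Averaging over $x,y\in B$ and using Kolmogorov's inequality, which applies as $q>1$, we conclude that
$$\av{|u-u_B|}B\ls r\av FB\ls r\av{|\nabla u|^q}{2\ell B}^{1/q}.$$
This is $(\mathrm P_q)$.
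\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s7}

\begin{proof}[Proof of Theorem \ref{t1}]
For $p=2$, all the assertions hold by \cite{CR15} and Lemma \ref{lN}(ii). For $p\ne2$, the necessity is Proposition \ref{p3}.

Conversely, let $\frac{2D_w}{D_w+2}\le p<2$ and assume $(\mathrm H_p)$. Let $A$ be degenerate elliptic and $f\in\ch^1$. Parts (iv), (i) and (ii) of Proposition \ref{p1} give $\|L^{1/2}f\|_p\sim\|Nf\|_p$. Parts (i) and (iii) of Lemma \ref{lN} give $\|Nf\|_p\sim\|\nabla f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We use the theorem of Keith and Zhong \cite{KZ}: on a complete doubling metric measure space, $(\mathrm P_q)$ with $q>1$ implies $(\mathrm P_\tau)$ for some $\tau<q$.

If $(\mathrm P_p)$ holds, then $Nf\ls[M(|\nabla f|^\tau)]^{1/\tau}$ for some $\tau<p$. So $(\mathrm H_q)$ holds for all $q\in[p,2]$, and Theorem \ref{t1} gives the sufficiency.

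Conversely, let $[p,2]\subset\mathcal I(w)$. Then $p\ge\frac{2D_w}{D_w+2}$ by Theorem \ref{t1}. Let $q:=\inf\{\sigma\ge1:\ (\mathrm P_\sigma)\text{ holds}\}$, so that $q<2$. If $q\ge p$, then Theorem \ref{t1} gives $(\mathrm H_q)$, and Proposition \ref{p4} gives $(\mathrm P_q)$. By \cite{KZ}, this contradicts the definition of $q$. Hence $q<p$, and $(\mathrm P_p)$ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Every $w\in A_p(\rn)$ supports $(\mathrm P_p)$, so the first claim follows from Theorems \ref{t1} and \ref{t2}. For such weights, $D_w\le np$. The weights $|x|^\alpha$ with $0\le\alpha<n(p-1)$ belong to $A_p(\rn)$ and have $D_w=n+\alpha$. Hence the condition holds for all $w\in A_p(\rn)$ exactly when $np\le\frac{2p}{2-p}$, that is, when $p\ge2-\frac2n$.
\end{proof}

\begin{proof}[Proof of the formula in Example \ref{e1}]
Let $d:=\dist(\cdot,Z)$. Since $w(B(x,r))\sim r^n(r+d(x))^\alpha$, we have $D_w=n+\alpha$. On a ball $B$, either $w$ is comparable to a constant or $d\le3r_B$. Hence $Nf\ls M(|\nabla f|+|f|/d)$. If $1<p<k+\alpha$, then Hardy's inequality in the $k$ variables normal to $Z$ gives $\|f/d\|_p\ls\|\nabla f\|_p$, and so $(\mathrm H_p)$ holds. This covers all $p\in(1,2]$ when $k\ge2$.

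Let $k=1$ and $Z=\{x_1=0\}$. If $p>1+\alpha$, then $w\in A_p(\rn)$, and $(\mathrm H_p)$ holds. Finally, let $p=1+\alpha$. Take $\chi\in C_c^\infty(\rn)$ equal to $1$ on $B(0,4)$, and a smooth odd function $\phi$ equal to $1$ on $[1,\infty)$. The functions $f_m:=\chi\,\phi(2^mx_1)$ satisfy $\|\nabla f_m\|_p\ls1$. On the other hand, $Nf_m(x)\gtrsim1/|x_1|$ when $|x|<1$ and $|x_1|>2^{-m}$, so $\|Nf_m\|_p^p\gtrsim m$. Thus $(\mathrm H_p)$ fails, and the formula follows from Theorem \ref{t1}.
\end{proof}

\end{document}
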